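# An exact Peierls substitution without spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a periodic elliptic pseudodifferential operator on $\mathbb R^d$, and let $J$ be a compact interval meeting $N$ Bloch bands. We assume nothing about gaps, band crossings or topology. For every sufficiently weak smooth magnetic field, the part in $J$ of the magnetic Hamiltonian is exactly unitarily equivalent to the part in $J$ of a Hofstadter-like matrix with at most $N+d-1$ orbitals per site. The field need not be constant, decaying or slowly varying. The hopping amplitudes are independent of the energy and depend smoothly and quasi-locally on the field. The bound $N+d-1$ is optimal in every dimension $d\ge2$. With more orbitals, the field need not be weak.

## 1. Introduction

### 1.1 Setting

We use the setting of Cornean, Iftimie and Purice [CIP]. Let $d\ge2$, and let $\Gamma\subset\mathbb R^d$ be a lattice with fundamental parallelepiped $E\ni0$ and dual torus $\mathbb T$. Let $h\in S^m_{1,0}$, $m>0$, be real, elliptic and $\Gamma$-periodic in $x$. Changing its sign if necessary, we assume $h>0$ for large $|\xi|$.

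Fix positive numbers $\omega_0,\omega_1,\dots$. For a smooth real closed 2-form $B$, put
$$|B|_p=\sup_{x,\kappa}\ \langle x\rangle^{-p}\,\omega_{|\kappa|}^{-1}|\partial^\kappa B(x)|,\qquad |B|=|B|_0,\qquad B^\gamma=B(\cdot+\gamma).$$
Let $\Omega_\delta=\{B:|B|<\delta\}$. Every set of fields bounded in $BC^\infty$ lies in $\Omega_1$ for suitable $\omega_k$. Thus the fields $\epsilon B^0_\epsilon$ of [CIP] satisfy $|B|\le\epsilon$.

Given $A$ with $dA=B$, put $\Lambda_B(x,y)=\exp(-i\int_{[x,y]}A)$. The operator $\mathrm{Op}^B(\mathfrak a)$ is obtained by multiplying the kernel of the Weyl operator $\mathrm{Op}(\mathfrak a)$ by $\Lambda_B$. Let $H_B$ be the self-adjoint closure of $\mathrm{Op}^B(h)$. All statements are gauge covariant, and the proofs use the transversal gauge.

Let $\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$ be the eigenvalues of the Bloch fibres $H(\theta)$ of $H_0$, and put $\lambda_0=-\infty$. Fix $J=[a,b]$ meeting $\sigma(H_0)$. The bands whose ranges meet $J$ are denoted by $\lambda_{n_0+1},\dots,\lambda_{n_0+N}$.

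### 1.2 Previous results

Write $\epsilon$ for the size of the field.

* **Global gap.** For constant fields and an isolated band with a localized Wannier basis, an exact reduction to a lattice operator is due to Helffer–Sjöstrand [HS] and Nenciu [Ne]. For non-constant fields, [CIP, Theorem 1.9] expands the band operators with $\epsilon$-dependent coefficients. Assuming also a Wannier basis, [CIP, Theorem 1.11] identifies the band Hamiltonian with the Peierls matrix up to $O(\epsilon)$. See also [CHN, CMM].
* **Local gap.** Here a family of bands is separated from the others at each $\theta$. Errors $O(\epsilon^\infty)$ are known for slowly varying fields [PST, DL, FT], and for almost invariant subspaces of two-dimensional lattice models in constant fields [CPT]. For general fields, the best results I know are those of Cornean, Helffer and Purice [CHP1, CHP2]. They need no Wannier basis, and their errors are $O(\epsilon^2)$ for the spectrum and $O(\epsilon)$ for the evolution in an energy window.
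* **No gap.** Gérard–Martinez–Sjöstrand [GMS] and Iftimie–Purice [IP] characterize the spectrum by an *energy-dependent* Grushin operator. This gives neither a unitary equivalence nor the dynamics.
* **No gap and no field.** Souza, Marzari and Vanderbilt [SMV] proposed Wannier functions whose span contains a "frozen" energy window. Cornean, Gontier, Levitt and Monaco [CGLM] proved existence results for $d\le3$, under assumptions on the crossing sets and, for orthonormal bases, time-reversal symmetry.

### 1.3 New results

Write $\mathcal S$ for Schwartz functions or rapidly decreasing sequences, with their usual increasing norms $\|\cdot\|_k$.

**Definition.** An *exact Peierls model* for $J$ on $\Omega_\delta$, with $M$ orbitals, consists of $w^B\in\mathcal S(\mathbb R^d)^M$ and $t^B\in\mathcal S(\Gamma;\mathbb C^{M\times M})$, for $B\in\Omega_\delta$, with the following properties.

**(P1)** The functions $\Lambda_B(x,\gamma)\,w_j^{B^\gamma}(x-\gamma)$ are orthonormal. The isometry $W_B:\ell^2(\Gamma;\mathbb C^M)\to L^2(\mathbb R^d)$ that they define has range in $D(H_B)$. The bounded self-adjoint operator $L_B=W_B^*H_BW_B$ has the matrix
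$$L_B(\alpha,\beta)=\Lambda_B(\alpha,\beta)\,t^{B^\beta}(\alpha-\beta).$$

**(P2)** For every bounded Borel function $f$ vanishing outside $J$,
$$f(H_B)=W_B\,f(L_B)\,W_B^*.$$

**(P3)** The map $B\mapsto(w^B,t^B)$ is smooth. For all $k,n,p\ge0$, uniformly in $B\in\Omega_\delta$,
$$\|D_B^n(w^B,t^B)(C_1,\dots,C_n)\|_k\le c_{k,n,p}\,|C_1|_p\cdots|C_n|_p .$$

**Theorem 1.** For every $h$ and $J$ there is $\delta>0$ such that an exact Peierls model exists on $\Omega_\delta$ with
$$M\le N+d-1.$$
If $\lambda_{n_0}<\lambda_{n_0+1}$ everywhere, one can take $M=N+\lfloor d/2\rfloor$. If the $N$ bands are separated from the others at each $\theta$ and have an orthonormal Wannier basis of Schwartz functions, one can take $M=N$, with $w^0$ generating that basis.

**Theorem 2.** For every $d\ge2$ there are $h$ and $J$ for which (P1) and (P2), at $B=0$ alone, force $M\ge N+d-1$.

**Theorem 3.** For every $h$, every $J$ and every $\delta<\infty$, an exact Peierls model with finitely many orbitals exists on $\Omega_\delta$.

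**Corollary 4.** These models have the following properties.

1. *No error.* The parts of $H_B$ and $L_B$ in $J$ are unitarily equivalent. In the interior $J^\circ$ they have the same spectrum, multiplicity and spectral types. For all $\tau\in\mathbb R$,
$$e^{-i\tau H_B}1_J(H_B)=W_Be^{-i\tau L_B}W_B^*1_J(H_B).$$
2. *All orders.* Put $t_j[B]=\frac1{j!}\partial_\epsilon^jt^{\epsilon B}|_{\epsilon=0}$, which is homogeneous of degree $j$ in $B$. The matrix
$$L_B^{(n)}(\alpha,\beta)=\Lambda_B(\alpha,\beta)\sum_{j<n}t_j[B^\beta](\alpha-\beta)$$
is self-adjoint, and $\|L_B-L_B^{(n)}\|\le c_n|B|^n$. It therefore gives the spectrum inside $J^\circ$ up to $O(|B|^n)$, and the evolution in item 1 up to $O(|\tau||B|^n)$.
3. *Locality.* If $B=B'$ on the ball of radius $R$ about $\beta$, the Wannier profiles and hopping amplitudes at $\beta$ differ by $O(R^{-\infty})$ in $\mathcal S$.
4. *Minimal coupling.* Put $\mu_B(\xi)=\sum_\gamma t^B(\gamma)e^{-i\gamma\cdot\xi}$. For constant $B$ and linear $A$, the operators $H_B$ and $\mathrm{Op}(\mu_B(\xi-A(x)))$ have the same spectrum in $J^\circ$. For potentials $A(\epsilon x)$ with $\nabla A\in BC^\infty$, the operator $\mathrm{Op}(\mu_0(\xi-A(\epsilon x)))$ gives the spectrum inside $J^\circ$ up to $O(\epsilon)$.
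5. *Symbols.* For $f\in C_c^\infty(J^\circ)$, the magnetic symbol of $f(H_B)$ is a smooth function of $B$ with values in $S^{-\infty}$. Along $\epsilon B$ it thus has an asymptotic expansion with $\epsilon$-independent coefficients.

Under the hypotheses of [CIP], $W_B$ maps onto the whole magnetic band subspace (see §4), and item 2 with $n=1$ gives their Theorem 1.11. Theorem 1 removes both the gap hypothesis and the Wannier hypothesis of that theorem. Compared with [CHP1, CHP2], it removes the local gap hypothesis and the errors in the window.

The results concern states with energy in $J$. Localization is faster than any power, and exponential decay is not claimed.

Dressing Wannier functions with magnetic phases and then orthonormalizing them follows [HS, Ne, CIP]. The main new step is formula (4.1). It modifies the dressed subspace so that it contains the window exactly and produces no spurious spectrum there.

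### 1.4 Results used without proof

We use the ordinary pseudodifferential calculus, Bloch theory, the Helffer–Sjöstrand formula [DS, Ch. 8], and the following facts.

* **(F1)** For each fixed $B\in BC^\infty$, magnetic pseudodifferential operators preserve $\mathcal S$, and $\mathrm{Op}^B(h)$ is essentially self-adjoint on $\mathcal S$. Its resolvent is again a magnetic pseudodifferential operator [IMP1, IMP2]. We prove the uniformity in $B$ that we need.
* **(F2)** A smooth $d$-manifold without compact components is homotopy equivalent to a CW complex of dimension at most $d-1$ [Wh].
* **(F3)** A complex bundle of rank $r$ over a CW complex of dimension $e$ has at least $r-\lfloor e/2\rfloor$ pointwise independent sections. For $l\ge1$, the sphere $S^{2l}$ carries a rank-$l$ bundle with $c_l\ne0$ [Hu].

## 2. Uniform elliptic estimates

In §§2–3, $\delta<\infty$ is arbitrary and all constants are uniform in $B\in\Omega_\delta$.

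Let $\Phi_B(x,y,z)$ be the flux of $B$ through the oriented triangle $(x,y,z)$. In the transversal gauge, $\Lambda_B(x,y)=e^{-i\Phi_B(0,x,y)}$. Parametrizing the triangle gives
$$|\partial_{x,y}^\kappa\Phi_C(0,x,y)|\le c_{\kappa,p}|C|_p(\langle x\rangle\langle y\rangle)^{p+1}.\tag{2.1}$$

On both $L^2(\mathbb R^d)$ and $\ell^2(\Gamma;\mathbb C^M)$, define unitaries
$$(U_B^\gamma u)(x)=\Lambda_B(x,\gamma)u(x-\gamma),\qquad\gamma\in\Gamma .$$
A family $T_B$ is *covariant* if $T_BU_B^\gamma=U_B^\gamma T_{B^\gamma}$. Stokes' formula gives
$$\Lambda_B(x,y)\Lambda_B(y,z)\Lambda_B(z,x)=e^{-i\Phi_B(x,y,z)}.$$
Hence a kernel $\Lambda_BK$ with $K(x+\gamma,y+\gamma)=K(x,y)$ defines a covariant family. In particular, $H_B$ and its functions are covariant.

Fix a real $\varphi\in C_c^\infty$ with $\sum_\gamma\varphi(\cdot-\gamma)^2=1$. Put
$$u_\gamma=(U_B^\gamma)^*u,\qquad [u]_s^2=\sum_\gamma\|\varphi u_\gamma\|_{H^s}^2 .$$
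Then $[u]_0=\|u\|$. For fixed $\alpha\in\Gamma$, the functions $u_\gamma(x)$ and $u_{\gamma+\alpha}(x-\alpha)$ differ by a constant phase times $e^{-i\Phi_{B^\gamma}(0,x,\alpha)}$. By (2.1), for every $\psi\in C_c^\infty$,
$$\sum_\gamma\|\psi u_\gamma\|^2_{H^s}\le c[u]_s^2.\tag{2.2}$$

**Lemma 5.** For $u\in\mathcal S$:

(i) $\langle u,H_Bu\rangle\ge-c\|u\|^2$.

(ii) $[u]_{nm}\le c_n(\|H_B^nu\|+\|u\|)$.

(iii) $\|\mathrm{Op}^B(\mathfrak a)u\|\le c_{\mathfrak a}(\|H_Bu\|+\|u\|)$ for every periodic $\mathfrak a\in S^m_{1,0}$.

(iv) For each $k$ there is $n$ with $\|u\|_k\le c(\|\langle x\rangle^nu\|+\|H_B^nu\|)$.

*Proof.* We first show that, for every real $s$,
$$\varphi\,(\mathrm{Op}^B(\mathfrak a)u)_\gamma=\mathrm{Op}(\mathfrak a)\varphi u_\gamma+r_\gamma,\qquad\sum_\gamma\|r_\gamma\|_{H^s}^2\le c\big([u]_{s+m-1}^2+\|u\|^2\big).\tag{2.3}$$
Take $\chi\in C_c^\infty$ equal to $1$ near $0$. Split $\mathrm{Op}^B(\mathfrak a)=T_B+S_B$ by multiplying its kernel by $\chi(x-y)$ and by $1-\chi(x-y)$. Both parts are covariant.

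Away from the diagonal, the Weyl kernel and all its derivatives decrease rapidly in $x-y$. By (2.1),
$$\|\varphi S_{B^\gamma}u_\gamma\|_{H^s}^2\le c\int\langle y\rangle^{-d-1}|u(y+\gamma)|^2dy,$$
and the sum over $\gamma$ is at most $c\|u\|^2$.

The operator $\varphi T_B$ has the amplitude $\varphi(x)\chi(x-y)\Lambda_B(x,y)\mathfrak a(\frac{x+y}2,\xi)$. These amplitudes have a fixed compact support in $(x,y)$, form a bounded set of order $m$, and equal $\varphi\mathfrak a$ on the diagonal. Thus $R_B=\varphi T_B-\mathrm{Op}(\mathfrak a)\varphi$ is a bounded family of ordinary pseudodifferential operators of order $m-1$. Also $R_B=R_B\psi$ for a fixed $\psi\in C_c^\infty$. Now (2.2) proves (2.3).

Take $\mathfrak a=h$ in (2.3). The elliptic estimate for $\mathrm{Op}(h)$, with the term $[u]_{s+m-1}$ absorbed by interpolation, gives
$$[u]_{s+m}\le c([H_Bu]_s+\|u\|),\qquad s\ge0.$$
Iteration proves (ii). Then (2.3) with $s=0$ proves (iii).

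Gårding's inequality for $\mathrm{Op}(h)$ and (2.3) with $s=-m/2$ give, with $c'>0$,
$$\langle u,H_Bu\rangle\ge c'[u]_{m/2}^2-c\|u\|^2-c[u]_{m/2}\big([u]_{m/2-1}+\|u\|\big).$$
Interpolation proves (i).

Finally, (2.1) and the inequality $\|v\|_{H^k}^2\le\|v\|\,\|v\|_{H^{2k}}$ give
$$\|u\|_k^2\le c\sum_\gamma\langle\gamma\rangle^{6k}\|\varphi u_\gamma\|_{H^k}^2\le c\big(\|\langle x\rangle^{6k}u\|^2+[u]_{2k}^2\big).$$
Together with (ii), this proves (iv). ∎

## 3. Operators depending smoothly on the field

The operators below act between any two of the spaces $L^2(\mathbb R^d)$ and $\ell^2(\Gamma;\mathbb C^M)$.

Call a family $T_B:\mathcal S\to\mathcal S$ *regular* if two conditions hold. First, for each $u\in\mathcal S$, the map $B\mapsto T_Bu$ is smooth on every finite-dimensional section of $\Omega_\delta$. Second, for all $k,n,p\ge0$ there are $l,c$ with
$$\|D^nT_B(C_1,\dots,C_n)u\|_k\le c\,|C_1|_p\cdots|C_n|_p\,\|u\|_l.\tag{3.1}$$
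By Taylor's formula, these derivatives are Fréchet derivatives. By Leibniz' rule, products of regular families are regular.

Suppose that $T_B$ is regular and has an inverse $R_B$ satisfying (3.1) for $n=0$. The identity $R_{B+C}-R_B=-R_{B+C}(T_{B+C}-T_B)R_B$ gives
$$DR=-R\,(DT)\,R.\tag{3.2}$$
So $D^nR$ is a finite sum of products of factors $R$ and derivatives of $T$. Hence $R_B$ is regular.

Call $T_B$ *smoothing* if for each $k$ there are $l,c$ with
$$\|T_Bu\|_k\le c\|\langle x\rangle^lu\|.$$
By density, this estimate extends to rapidly decreasing $L^2$ functions. A covariant smoothing family satisfies
$$\|1_{E+\alpha}T_B1_{E+\beta}\|=\|1_{E+\alpha-\beta}T_{B^\beta}1_E\|\le c_q\langle\alpha-\beta\rangle^{-q}\quad\text{for all }q.\tag{3.3}$$
It is therefore uniformly bounded, by the Schur test.

Let $\mathcal A$ be the class of families $T$ such that $T$ and $T^*$ are covariant, regular and smoothing. It is closed under sums, products and adjoints, and it contains the identity of $\ell^2$.

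For $w\in\mathcal S(\mathbb R^d)^M$, define
$$(V_Bv)(x)=\sum_{\gamma,j}\Lambda_B(x,\gamma)w_j(x-\gamma)v_j(\gamma).\tag{3.4}$$
By (2.1), derivatives of $\Lambda_B$ in $x$ and $B$ produce only polynomial factors. Hence $V\in\mathcal A$.

**Lemma 6.** The family $H_B$ is regular, and $g(H_B)\in\mathcal A$ for every $g\in C_c^\infty(\mathbb R)$.

*Proof.* Let $h_L$ be the left symbol of $\mathrm{Op}(h)$. Take an integer $r$ with $2r>m+d$, and put
$$K(x,v)=(2\pi)^{-d}\int e^{i\xi\cdot v}\langle\xi\rangle^{-2r}h_L(x,\xi)\,d\xi.$$
All $x$-derivatives of $K$ are $O(\langle v\rangle^{-\infty})$, uniformly in $x$, and
$$(H_Bu)(x)=\int K(x,v)\,(1-\Delta_v)^r\big[\Lambda_B(x,x-v)u(x-v)\big]dv .$$
Differentiation in the direction $C$ multiplies $\Lambda_B(x,y)$ by $-i\Phi_C(0,x,y)$. So (2.1) shows that $H_B$ is regular.

Let $z\notin\mathbb R$ and $\rho=\langle z\rangle/|\operatorname{Im}z|$. For $f\in\mathcal S$, the function $u=(H_B-z)^{-1}f$ lies in $\mathcal S$ by (F1). It satisfies
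$$(H_B-z)x^\kappa u=x^\kappa f-\sum_{0\ne\kappa'\le\kappa}\binom\kappa{\kappa'}\mathrm{Op}^B\big((i\partial_\xi)^{\kappa'}h\big)\,x^{\kappa-\kappa'}u .$$
Lemma 5(iii) and induction on $|\kappa|$ give
$$\|H_Bx^\kappa u\|+\|x^\kappa u\|\le c\rho^{|\kappa|+1}\|\langle x\rangle^{|\kappa|}f\|.\tag{3.5}$$
Also $\|H_B^nu\|\le\rho\|H_B^nf\|$. Lemma 5(iv) now gives $\|u\|_k\le c\rho^{n+1}\|f\|_l$, with $n,l$ depending on $k$ but not on $z$.

By (3.2), the resolvent is regular, with constants polynomial in $\rho$. In the Helffer–Sjöstrand formula
$$g(H_B)=\pi^{-1}\int\bar\partial\tilde g(z)\,(H_B-z)^{-1}d^2z,$$
the function $\bar\partial\tilde g$ has compact support and is $O(|\operatorname{Im}z|^\infty)$. Hence $g(H_B)$ is regular.

The same formula and (3.5) give $\|\langle x\rangle^ng(H_B)f\|\le c\|\langle x\rangle^nf\|$. Since $H_B^ng(H_B)$ is uniformly bounded, Lemma 5(iv) shows that $g(H_B)$ is smoothing. Its adjoint is $\bar g(H_B)$. ∎

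**Lemma 7.** Let $T\in\mathcal A$.

(a) If $T_0=0$, then $\|T_B\|\le c|B|^{1/2}$.

(b) Suppose the $T_B$ are self-adjoint, with spectra at a uniform positive distance from the circle $\mathcal C=\{|z-1|=\frac12\}$. Then, for $f(z)=1$ or $f(z)=z^{-1/2}$,
$$\frac1{2\pi i}\oint_{\mathcal C}f(z)(z-T_B)^{-1}dz\in\mathcal A.$$

(c) If $T_B$ takes values in $L^2(\mathbb R^d)$, then $\operatorname{Ran}T_B\subset D(H_B)$ and $H_BT_B$ is uniformly bounded.

*Proof.* (a) The operators $T_B^*1_E$ map the unit ball into a fixed bounded subset of $\mathcal S$. By covariance and (3.1) with $n=1$,
$$\|1_{E+\alpha}T_BT_B^*1_{E+\beta}\|=\|1_{E+\alpha-\beta}(T_{B^\beta}-T_0)T_{B^\beta}^*1_E\|\le c|B|\langle\alpha-\beta\rangle^{-d-1}.$$
The Schur test gives $\|T_B\|^2\le c|B|$.

(b) By (3.3), all iterated commutators of $T_B$ with the coordinates are uniformly bounded. Thus $\xi\mapsto e^{i\xi\cdot x}T_Be^{-i\xi\cdot x}$ is norm smooth, with uniformly bounded derivatives. The same is then true with $T_B$ replaced by $(z-T_B)^{-1}$, for $z\in\mathcal C$. It follows that
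$$\|\langle x\rangle^l(z-T_B)^{-1}u\|\le c_l\|\langle x\rangle^lu\|.$$
Now write
$$(z-T_B)^{-1}=z^{-1}+z^{-1}T_B(z-T_B)^{-1}.$$
The second term is smoothing. So the resolvent satisfies (3.1) for $n=0$, and by (3.2) it is regular, uniformly on $\mathcal C$. The first term contributes zero to the integral. The integral is therefore regular and smoothing, and it is also covariant and self-adjoint.

(c) The family $H_BT_B$ is covariant and smoothing, so (3.3) bounds it on a dense subspace. Since $H_B$ is closed and $T_B$ is bounded, the claim follows. ∎

## 4. The exact reduction

Choose smooth nonnegative functions $g_-,g_0,g_+$ such that
$$g_-^2+g_0^2+g_+^2=1,\qquad g_0\in C_c^\infty,\qquad g_-=0\text{ on }[a,\infty),\qquad g_+=0\text{ on }(-\infty,b].$$
Then $g_0=1$ on $J$. By Lemmas 5(i) and 6, the families $g_-(H_B)$, $g_0(H_B)$ and $1-g_+(H_B)$ lie in $\mathcal A$. With $V_B$ as in (3.4), define
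$$Q_B=g_-(H_B)V_BV_B^*g_-(H_B)+g_0(H_B)^2+g_+(H_B)V_BV_B^*g_+(H_B).\tag{4.1}$$
Then $Q\in\mathcal A$.

**Proposition 8.** Put $\eta=1/20$. Suppose that for all $B\in\Omega_\delta$,
$$\|V_B^*V_B-1\|\le\eta,\qquad\|Q_B-V_BV_B^*\|\le\eta.\tag{4.2}$$
Then there is an exact Peierls model for $J$ on $\Omega_\delta$ with $M$ orbitals.

*Proof.* We omit the index $B$.

*The isometry.* The spectrum of $VV^*$ lies in $\{0\}\cup[1-\eta,1+\eta]$. So the spectrum of $Q$ lies within $2\eta$ of $\{0,1\}$. By Lemma 7(b),
$$P=1_{(1/2,\infty)}(Q)\in\mathcal A,\qquad\|P-VV^*\|\le3\eta.$$
The operator $G=V^*PV$ satisfies
$$\|G-1\|\le\|V^*(P-VV^*)V\|+\|(V^*V)^2-1\|\le6\eta.$$
By Lemma 7(b) again,
$$W=PVG^{-1/2}\in\mathcal A .$$
This is an isometry into $\operatorname{Ran}P$. If $u\in\operatorname{Ran}P$ is orthogonal to its range, then $V^*u=0$. Hence $\|u\|=\|(P-VV^*)u\|\le3\eta\|u\|$, so $u=0$. Thus $WW^*=P$.

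*Properties (P1) and (P3).* By Lemmas 6 and 7(c), $L=W^*HW$ is bounded, self-adjoint, covariant and regular. Let $\delta_{\gamma,j}$ be the standard basis of $\ell^2$, and put
$$w_j^B=W_B\delta_{0,j},\qquad t^B(\gamma)=L_B(\gamma,0).$$
Since $U_B^\gamma\delta_{0,j}=\delta_{\gamma,j}$, covariance gives (P1). Regularity gives (P3).

*Property (P2).* Let $\Pi_-,\Pi_J,\Pi_+$ be the spectral projections of $H$ for $(-\infty,a)$, $J$ and $(b,\infty)$. We have $g_\pm(H)=\Pi_\pm g_\pm(H)$. So $Q$ commutes with all three projections, and $Q\Pi_J=\Pi_J$. The same then holds for $P$. Therefore
$$P=P_-+\Pi_J+P_+,\qquad P_\pm=P\Pi_\pm .$$
Through $W$, the operator $L$ is unitarily equivalent to
$$PHP|_{\operatorname{Ran}P}=P_-HP_-\ \oplus\ H\Pi_J\ \oplus\ P_+HP_+ .$$
Every nonzero $u\in\operatorname{Ran}P_-$ satisfies $\langle u,Hu\rangle<a\|u\|^2$. So the first summand has spectrum in $(-\infty,a]$, and $a$ is not an eigenvalue of it. Its spectral projection for $J$ is therefore zero. The same argument applies to the third summand. If $f$ vanishes outside $J$, we obtain $Wf(L)W^*=f(H)\Pi_J=f(H)$. ∎

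Call $w\in\mathcal S(\mathbb R^d)^M$ *admissible* if its lattice translates are orthonormal and the following holds for some $a'<a$ and $b'>b$: the projection $V_0V_0^*$ commutes with the spectral projections of $H_0$ for $(-\infty,a')$, $[a',b']$ and $(b',\infty)$, and it dominates the middle one.

**Proposition 9.** An admissible $w$ exists with $M\le N+d-1$. If $\lambda_{n_0}<\lambda_{n_0+1}$ everywhere, one exists with $M=N+\lfloor d/2\rfloor$.

This is proved in §5.

**Proof of Theorem 1.** Let $w$ be admissible, and choose $g_0$ supported in $[a',b']$. Then $g_-=1$ below $a'$ and $g_+=1$ above $b'$. So $V_0V_0^*$ commutes with $g_\pm(H_0)$, and $g_0(H_0)V_0V_0^*=g_0(H_0)$. It follows that $Q_0=V_0V_0^*$.

Both $V^*V-1$ and $Q-VV^*$ thus belong to $\mathcal A$ on $\Omega_1$ and vanish at $B=0$. Lemma 7(a) gives (4.2) for small $\delta$. Proposition 8 provides the model, and $W_0=V_0$.

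The first two bounds on $M$ follow from Proposition 9. A Wannier basis as in the last assertion is itself admissible, because its span reduces $H_0$ and the other bands stay away from $J$. ∎

**The gapped case.** In the situation of [CIP], $J$ is the closure of an open interval $I$ containing an isolated spectral island, and $w$ is a Wannier basis of that island. Then $V_0V_0^*=f(H_0)$ for some $f\in C_c^\infty(I)$. Lemma 7(a) gives $\|P_B-f(H_B)\|<1$ for small $B$. The projection $P_B-1_J(H_B)$ is fixed by $P_B$ and annihilated by $f(H_B)$, so it is zero. Thus $W_B$ maps onto the whole band subspace.

From now on, fix an orthonormal basis $e_1,e_2,\dots$ of $L^2(E)$ consisting of functions in $C_c^\infty(E^\circ)$.

**Proof of Theorem 3.** Enlarging $J$ only strengthens the claim. By Lemma 5(i), we may assume $a<\inf\sigma(H_B)$ for all $B\in\Omega_\delta$. Then $g_-(H_B)=0$.

Take $w=(e_1,\dots,e_M)$. Different cells are disjoint, so $V_B^*V_B=1$. Writing $g_+$ for $g_+(H_B)$, we have $Q=1-g_+(1-VV^*)g_+$. Hence
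$$\|Q-VV^*\|\le2\|(1-VV^*)(1-g_+)\|.$$
Let $\pi_M$ be the projection onto the span of $e_1,\dots,e_M$. By Rellich's theorem,
$$\eta_M=\|(1-\pi_M)1_E\|_{H^m\to L^2}\longrightarrow0.$$
For $u\in\mathcal S$ and $v=(1-g_+)u$, estimate (2.2) and Lemma 5(ii) give
$$\|(1-VV^*)v\|^2=\sum_\gamma\|(1-\pi_M)1_Ev_\gamma\|^2\le c\eta_M^2[v]_m^2\le c'\eta_M^2\|u\|^2.$$
Here $c'$ is independent of $M$ and $B$. So (4.2) holds for large $M$. ∎

## 5. Proof of Proposition 9

The Bloch transform $w\mapsto\sum_\gamma e^{i\theta\cdot\gamma}w(x-\gamma)$ identifies $\mathcal S(\mathbb R^d)$ with the *smooth sections*. These are the functions that are jointly smooth in $(x,\theta)\in\mathbb R^d\times\mathbb T$ and $\theta$-quasiperiodic in $x$. We identify each fibre with $L^2(E)$. The translates of $w_1,\dots,w_M$ are orthonormal exactly when their sections are orthonormal at every $\theta$.

By elliptic regularity, the Riesz projection of an isolated group of eigenvalues of $H(\theta)$ has a kernel that is locally smooth in all variables. The same holds for $g(H(\theta))$ with $g\in C_c^\infty$.

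We use the following general position fact. Related dimension counts for isolated bands appear in [AK, CMM].

**(GP)** Let $O\subset\mathbb T$ be open. Let $\Psi:O\times\mathbb C^R\to\mathbb C^{r\times s}$ be smooth, and affine and surjective in the second variable. If $2(|r-s|+1)>d$, then for almost every $Z$ the matrix $\Psi(\theta,Z)$ has maximal rank for all $\theta\in O$.

Indeed, the matrices of lower rank form finitely many submanifolds of real codimension at least $2(|r-s|+1)$. Their preimages under the submersion $\Psi$ have dimension less than $2R$. They therefore project to null sets in $\mathbb C^R$.

Put
$$d_-=\lfloor(d-1)/2\rfloor,\qquad d_+=\lfloor d/2\rfloor,\qquad\text{so that}\quad d_-+d_+=d-1.$$
Choose $a'<a$ and $b'>b$ with $\lambda_{n_0}<a'$ and $\lambda_{n_0+N+1}>b'$ everywhere. Write $\mathcal E_{<s}(\theta)$ and $\mathcal E_{\le s}(\theta)$ for the spectral subspaces of $H(\theta)$. Their dimensions may jump with $\theta$.

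**Step 1: there is a smooth bundle $F\subset\mathcal E_{<a'}$ of rank $q\ge n_0-d_-$.**

If $\lambda_{n_0}<\lambda_{n_0+1}$ everywhere, take the bundle of the first $n_0$ bands, so that $q=n_0$. Otherwise, if $n_0\le d_-$, take $F=0$.

In the remaining case, put $q=n_0-d_-$. The set $O=\{\lambda_{n_0}<\lambda_{n_0+1}\}$ is a proper open subset of $\mathbb T$, and it contains the compact set $K=\{\lambda_{n_0+1}\ge a'\}$. By (F2) and (F3), the bundle of the first $n_0$ bands over $O$ has $q$ independent sections, which may be taken smooth. Multiply them by a cutoff in $C_c^\infty(O)$ equal to $1$ near $K$. This gives a smooth family
$$S(\theta):\mathbb C^q\to\mathcal E_{<a'}(\theta),\qquad\theta\in\mathbb T,$$
which is injective on an open set $O'\supset K$.

Near each point outside $K$, the space $\mathcal E_{<a'}$ contains a smooth spectral bundle of rank at least $n_0+1$. Cut off local frames of these bundles and use compactness. We obtain smooth sections $\zeta=(\zeta_1,\dots,\zeta_R)$ with values in $\mathcal E_{<a'}$, and finitely many open sets $O_i$ covering $\mathbb T\setminus O'$, such that on each $O_i$ some fixed $n_0+1$ of the $\zeta_j$ are orthonormal.

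On $O_i$, apply (GP) to the coordinates of $S+\zeta Z$ along these $n_0+1$ sections, where $Z\in\mathbb C^{R\times q}$. This is allowed because $2(n_0+2-q)=2d_-+4>d$. For almost every $Z$, the map $S+\zeta Z$ is injective on $\bigcup O_i$. For small $Z$, it is also injective on the compact set $\mathbb T\setminus\bigcup O_i\subset O'$. Let $F$ be its range.

**Step 2: coordinates on the states to be kept.**

Put
$$\mathcal G(\theta)=\mathcal E_{\le b'}(\theta)\ominus F(\theta),\qquad r=n_0+N-q,\qquad M=r+d_+ .$$
Then $M\le N+d-1$, and $M=N+d_+$ if $q=n_0$.

For each point $\theta_i\in\mathbb T$, choose $b_i\in(b',\min\lambda_{n_0+N+1})$ outside $\sigma(H(\theta_i))$. Near $\theta_i$, the spaces $\mathcal G_i=\mathcal E_{<b_i}\ominus F$ form a smooth bundle of rank at most $r$ containing $\mathcal G$. By compactness, there are a new finite open cover $(O_i)$ of $\mathbb T$ and a new finite list $\zeta$ of smooth sections that includes an orthonormal frame of $\mathcal G_i$ on each $O_i$.

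We have $2(M-r+1)>d$. So (GP) gives a matrix $Z$ with $M$ columns such that
$$Y(\theta)=(\zeta(\theta)Z)^*:L^2(E)\to\mathbb C^M$$
is injective on $\mathcal G_i(\theta)$ for all $i$ and all $\theta\in O_i$.

Let $Y_i':\mathbb C^M\to\mathcal G_i$ be a smooth left inverse of $Y|_{\mathcal G_i}$. Put $Y'=\sum_i\chi_iY_i'$, where $(\chi_i)$ is a partition of unity subordinate to the cover. With $b''=\max b_i$,
$$Y'Yu=u\quad(u\in\mathcal G),\qquad\operatorname{Ran}Y'\subset\mathcal E_{\le b''}\ominus F.$$

**Step 3: an orthonormal frame.**

Take $g\in C_c^\infty$ equal to $1$ on $[\min\sigma(H_0),b'']$. The operators $g(H(\theta))$ form a norm-continuous family of compact operators. Hence $\sup_\theta\|g(H(\theta))e_j\|\to0$ as $j\to\infty$.

Apply $1-g(H(\theta))$ to the sections of $e_{j+1},\dots,e_{j+M}$ for a large $j$. This gives a smooth injective family $\Theta(\theta):\mathbb C^M\to\mathcal E_{\le b''}(\theta)^\perp$. Put
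$$X=Y'+\Theta\,(1-YY').$$
The two summands have orthogonal ranges. If $Xv=0$, then $Y'v=0$, hence $\Theta v=0$ and $v=0$. For $u\in\mathcal G$ we have $XYu=u$. So $X$ is injective and
$$\mathcal G\subset\operatorname{Ran}X\subset F^\perp .$$
The columns of $X(X^*X)^{-1/2}$ are smooth orthonormal sections. Let $w$ be the corresponding Schwartz functions.

The space $\operatorname{Ran}X\ominus\mathcal G$ is orthogonal to $\mathcal G\oplus F=\mathcal E_{\le b'}$. So $\operatorname{Ran}X$ is the orthogonal sum of $\mathcal E_{<a'}\ominus F$, the whole spectral subspace for $[a',b']$, and a subspace of $\mathcal E_{\le b'}^\perp$. Thus $w$ is admissible. ∎

## 6. Proof of Theorem 2

**The example.** Write $\mathbb T$ as a product of circles, and select $d_+$ disjoint pairs of factors. From each pair, pull back a line bundle of degree one, and call its first Chern class $x_i$. Let $F$ be the sum of these line bundles and a trivial bundle, with large total rank $r>d_-$. Embed $F$ smoothly in $\mathbb T\times\mathbb C^R$, with orthogonal projection $p(\theta)$.

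Let $D\subset\mathbb T$ be an embedded closed ball of dimension $2d_-+1\le d$, and put $\Sigma=\partial D$. By (F3), there is a bundle $\mathcal B$ of rank $d_-$ over $\Sigma$ with no nowhere vanishing section. If $d_-=0$, take $\mathcal B=0$.

Since $F|_D$ is trivial and $r$ is large, $\mathcal B$ embeds in $F|_\Sigma$. Extend it to a subbundle of $F$ on a neighbourhood of $\Sigma$, with projection $p'\le p$. Choose a smooth $0\le\chi\le1$ supported in this neighbourhood and equal to $1$ on $\Sigma$. Put
$$\nu=-2p+2\chi\,(p-p')+2(1-p).$$

Let $V:\ell^2(\Gamma;\mathbb C^R)\to L^2$ be the isometry given by the translates of $e_1,\dots,e_R$. Regard $\nu$ as a convolution operator, and define
$$H_0=V\nu V^*+(1-VV^*)(2-\Delta)(1-VV^*).$$
The kernel of $H_0-(2-\Delta)$ is smooth and periodic, and it decreases rapidly off the diagonal with all its derivatives. So $H_0=\mathrm{Op}(h)$ with $h$ real and periodic, and $h-|\xi|^2-2\in S^{-\infty}$.

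On $F(\theta)$, the fibre $H(\theta)$ has $d_-$ eigenvalues equal to $-2$ and $r-d_-$ eigenvalues equal to $-2+2\chi(\theta)$. On $F(\theta)^\perp$ it is at least $2$. For $J=[-1,1]$ we therefore have $N=r-d_-$.

**The lower bound.** Suppose (P1) and (P2) hold at $B=0$. The Bloch transform gives smooth isometries $W(\theta):\mathbb C^M\to L^2(E)$. Put $\mu(\theta)=W(\theta)^*H(\theta)W(\theta)$. For continuous $f$ vanishing outside $J$,
$$f(H(\theta))=W(\theta)f(\mu(\theta))W(\theta)^*.\tag{6.1}$$
This holds almost everywhere, hence everywhere by continuity.

By (6.1), $\mu(\theta)$ has no eigenvalue in $(0,1)$. Thus $\mathbb T\times\mathbb C^M=G\oplus G'$, where $G$ and $G'$ are the spectral bundles of $\mu$ for $(-\infty,0]$ and $[1,\infty)$.

The map $pW:G\to F$ is injective, because $H(\theta)\ge2$ on $F^\perp$. Let $F'$ be the orthogonal complement of its image in $F$.

On $\Sigma$, apply (6.1) with $f(0)=1$. It gives $F\ominus\mathcal B=\ker H(\theta)\subset WG$. Hence $F'|_\Sigma\subset\mathcal B$. The bundle $F'$ is trivial on $D$, so if it had positive rank, $\mathcal B$ would have a nowhere vanishing section. Therefore $F'=0$ and $G\cong F$.

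Since $F\oplus G'$ is trivial and $x_i^2=0$, the total Chern class of $G'$ is $\prod_i(1-x_i)$. Its component $\pm x_1\cdots x_{d_+}$ is nonzero, so $\operatorname{rank}G'\ge d_+$. Consequently
$$M\ge r+d_+=N+d_-+d_+=N+d-1.\qquad∎$$

## 7. Proof of Corollary 4

**1.** By (P2), $W_B$ maps $\operatorname{Ran}1_J(L_B)$ unitarily onto $\operatorname{Ran}1_J(H_B)$, and it intertwines the two operators there.

**2.** Self-adjointness of $L_B$ means that $t^{B^\beta}(\alpha-\beta)^*=t^{B^\alpha}(\beta-\alpha)$. Replacing $B$ by $\epsilon B$ and differentiating gives the same identity for each $t_j$. By (P3) and Taylor's formula, the entries of $L_B-L_B^{(n)}$ are bounded by $c_n|B|^n\langle\alpha-\beta\rangle^{-d-1}$. The Schur test gives the norm bound. The remaining claims follow from item 1, the stability of self-adjoint spectra, and Duhamel's formula.

**3.** We have $|B^\beta-B'^\beta|_p\le2\delta\langle R\rangle^{-p}$ for every $p$. Apply (P3) with $n=1$ along the segment from $B^\beta$ to $B'^\beta$.

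**4.** Let $\mu(\xi)=\sum_\gamma t(\gamma)e^{-i\gamma\cdot\xi}$. The operator $\mathrm{Op}(\mu(\xi-A(x)))$ is the direct integral, over $y\in E$, of the matrices
$$t(\alpha-\beta)\exp\Big(i(\alpha-\beta)\cdot A\big(y+\tfrac{\alpha+\beta}2\big)\Big).$$
For linear $A$, the exponential equals $\Lambda_B(\alpha,\beta)e^{i(\alpha-\beta)\cdot A(y)}$. With $t=t^B$, every fibre is then unitarily equivalent to $L_B$.

For the potential $A(\epsilon x)$, the exponential differs from $\Lambda_B(\alpha,\beta)$, taken in that gauge, by $O(\epsilon\langle\alpha-\beta\rangle^2)$, as in [CIP]. With $t=t^0$, every fibre is then within $O(\epsilon)$ of $L_B^{(1)}$, and item 2 applies.

**5.** By (P2), $f(H_B)=f(H_B)W_BW_B^*$. By Lemma 6, the functions $v_j^B=f(H_B)w_j^B$ satisfy the estimates in (P3). By covariance and Stokes' formula, the kernel of $f(H_B)$ is
$$\Lambda_B(x,y)\sum_{\gamma,j}e^{-i\Phi_{B^\gamma}(x-\gamma,\,0,\,y-\gamma)}\,v_j^{B^\gamma}(x-\gamma)\,\overline{w_j^{B^\gamma}(y-\gamma)} .$$
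By (2.1), the sum and all its derivatives in $x$, $y$ and $B$ decrease rapidly in $x-y$, uniformly. It is therefore the Weyl kernel of a symbol in $S^{-\infty}$ that depends smoothly on $B$. ∎
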